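# Convergent Frobenius-Perron Truncations for Maps with a Mixed Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonances of maps with coexisting regular and chaotic motion are often read off from eigenvalues of a truncated Frobenius-Perron matrix which appear to settle as the cutoff grows. That criterion can mislead. We give a version of the method which provably converges and keeps the sharp cutoff $l\le L$ in spherical harmonics. For the kicked top with torsion $\tau$ it suffices to mask, or to hold at fixed resolution, an explicit region of relative area $O(\tau^{-1}\ln\tau)$. All resonances of the resulting propagator are then obtained, and no spurious ones. With the mask, the characteristic polynomials tend to the cycle expansion and the eigenfunctions to distributions on the unstable set. Every horseshoe of an analytic map of the sphere can be treated in suitable coordinates, with error $e^{-cL}$. For the unmasked matrix we prove that elliptic orbits generate growing clusters of eigenvalues at roots of unity.

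---

A chaotic Hamiltonian map stretches a smooth density into ever thinner filaments. Correlations can therefore decay although the Frobenius-Perron operator $\mathcal P$ is unitary, and the decay factors are the Ruelle-Pollicott resonances. Weber, Haake and Šeba [1,2] proposed to find them for a mixed phase space by diagonalizing a truncation of $\mathcal P$. They observed "frozen" eigenvalues for the kicked top and related them to islands, unstable manifolds, cycle expansions and correlation decay. Their evidence was numerical, and they did not claim strict convergence. The method remains in use [3].

The convergence theorems known to us concern globally hyperbolic or expanding maps. Faure and Roy [4] justify a sharp Fourier cutoff for analytic Anosov maps of the torus with constant invariant cones; see also [5]. For general Anosov maps, Faure, Roy and Sjöstrand [6] use a smooth cutoff, and other results use noise or smoothing kernels [7]. Resonances and dynamical determinants of hyperbolic sets are well understood [8–10], but in function spaces which are not adapted to the cutoff of [1].

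Here we prove convergence for that cutoff. As in [4], we conjugate by a weight which commutes with the truncation. Lifting to wave packets, and weights of stretched exponential size, are ideas from [10,11]. The new point is that the kicked top has a Lyapunov function which depends on a tangent vector only as a vector of $\mathbb R^3$, and not on its base point. Such a function can be turned into a weight within each multiplet $l$.

We write $\mathbf n=(x,y,u)$ for a point of the unit sphere $S^2$, with $u=\cos\theta$ and azimuth $\varphi$. The total area is normalized to one. The kicked top is

$$M=R_z(\beta_z+\tau u)\,R_y(\beta),\qquad \sin\beta\ne0 .$$

More generally, $M$ may be any orientation preserving real analytic diffeomorphism of $S^2$. We put $\mathcal P\rho=\rho\circ M^{-1}$ and let $\Pi_L$ project onto the $N=(L+1)^2$ harmonics with $l\le L$. The letters $C,c$ denote positive constants which may change from line to line.

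Freezing alone does not identify a resonance. For the integrable map $R_z(u^2)$ the index $m$ is conserved, so $Y_{LL}$ is an eigenvector of $\Pi_L\mathcal P\Pi_L$. Its eigenvalue is

$$\frac{\int_{-1}^1(1-u^2)^Le^{-iLu^2}du}{\int_{-1}^1(1-u^2)^Ldu}\longrightarrow(1+i)^{-1/2}.$$

The resolvent, however, has matrix elements $\int_{-1}^1p(u)(z-e^{-imu^2})^{-1}du$ with polynomials $p$. By contour deformation these continue along every path avoiding $0$, $1$ and $e^{-im}$. The frozen value is thus not a pole on any sheet, and some hypothesis is needed.

Let $A=DM/\det DM$, which is just $DM$ for an area preserving map. We call a compact set $W\subset S^2$ *admissible* if there is a continuous $Q:\mathbb R^3\to\mathbb R$, positively homogeneous of positive degree, such that

$$Q(A(\mathbf n)v)>Q(v)\qquad\text{for all }\mathbf n\in W,\quad 0\neq v\perp\mathbf n. \tag{1}$$

This is a Lyapunov condition in the sense of Lewowicz [12], with the extra demand that $Q$ be independent of $\mathbf n$. Nothing is assumed outside $W$.

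A *window* for $W$ is a function $\chi(\mathbf n)=\int\hat\chi(k)e^{ik\cdot\mathbf n}d^3k$ which vanishes on $S^2\setminus W$ and obeys $|\hat\chi(k)|\le Ce^{-c|k|^\alpha}$, where $0<\alpha<1$. Gevrey bump functions give windows $0\le\chi\le1$, for every such $\alpha$, equal to one on any compact subset of the interior of $W$. We set

$$\mathcal P_\chi\rho=\mathcal P(\chi\rho),\qquad \mathcal P_\chi^{(L)}=\Pi_L\mathcal P_\chi\Pi_L,\qquad d_L(z)=\det(1-z\mathcal P_\chi^{(L)}).$$

The cycle expansion is the power series

$$d(z)=\exp\Big(-\sum_{n\ge1}\frac{t_nz^n}{n}\Big),\qquad t_n=\sum_{M^n\mathbf n=\mathbf n}\frac{\prod_{j=0}^{n-1}\chi(M^j\mathbf n)}{|\det(1-DM^{-n}(\mathbf n))|}, \tag{2}$$

where the sum runs over periodic points of the trapped set $\Lambda=\bigcap_{j\in\mathbb Z}M^jW$. By *resonances* we mean the inverse zeros of $d$.

**Theorem 1.** *Let $W$ be admissible and $\chi$ a window for $W$.*

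*(a) The function $d$ is entire, and $|d_L(z)-d(z)|\le Ce^{-cL^\alpha}$ on every bounded set of $z$. Hence a resonance of multiplicity $\nu$ attracts exactly $\nu$ eigenvalues of $\mathcal P^{(L)}_\chi$, with error $O(e^{-cL^\alpha/\nu})$. The eigenvalues have no other nonzero accumulation points.*

*(b) The corresponding generalized eigenspaces converge, in a Sobolev space of negative order, to a $\nu$-dimensional space of generalized eigendistributions of $\mathcal P_\chi$. These are supported on the unstable set $\bigcap_{j\ge1}M^jW$.*

*(c) The matrix elements of $(z-\mathcal P_\chi)^{-1}$ between spherical harmonics continue meromorphically from large $|z|$ to all $z\ne0$. Their poles, taken together, are exactly the resonances.*

*(d) If $\Lambda$ lies in the interior of $W$, there are windows $\chi_L$, equal to one on $\Lambda$, for which the error in (a) is $Ce^{-cL}$.*

To apply this to the top, let $\mathbf a=R_y(\beta)^{-1}\mathbf e_z$. For a starting point $\mathbf n$, the points $R_y(\beta)\mathbf n$ and $M\mathbf n$ have a common height $u=\mathbf a\cdot\mathbf n$. Their azimuths are $\varphi_-$ and $\varphi_+=\varphi_-+\beta_z+\tau u$. With $r=\sqrt{1-u^2}$ put

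$$w_\pm=r\sin\beta\sin\varphi_\pm,\qquad b_\pm=\cos\beta\pm\frac ur\sin\beta\cos\varphi_\pm .$$

Let $\mathcal H$ be the open set of starting points where $w_+w_-\ne0$ and

$$\Big|\tau+\frac{b_+}{w_+}+\frac{b_-}{w_-}\Big|>\frac1{|w_+|}+\frac1{|w_-|}. \tag{3}$$

**Theorem 2.** *Every compact subset of $\mathcal H$ is admissible. If $\eta=4/|\tau\sin\beta|\le1$, the complement of $\mathcal H$ has area at most $2\eta(1+\ln\eta^{-1})$. A fixed point belongs to $\mathcal H$ if and only if it is hyperbolic.*

For the proof consider the preceding and following heights, $u_-=\mathbf e_z\cdot\mathbf n$ and $u_+=\mathbf a\cdot M\mathbf n$. They equal

$$u_\pm=u\cos\beta\mp r\sin\beta\cos\varphi_\pm ,$$

so their variations are $\delta u_\pm=b_\pm\delta u\pm w_\pm\delta\varphi_\pm$. Since $\delta\varphi_+-\delta\varphi_-=\tau\delta u$,

$$\frac{\delta u_+}{w_+}+\frac{\delta u_-}{w_-}=\Big(\tau+\frac{b_+}{w_+}+\frac{b_-}{w_-}\Big)\delta u. \tag{4}$$

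Thus (3) is a diagonal dominance condition of the kind familiar from twist maps [13]. On a compact subset of $\mathcal H$ it gives $\max|\delta u_\pm|\ge(1+c)|\delta u|$. Choose an integer $k$ with $(1+c)^{2k}>2$ and set

$$Q(v)=(\mathbf a\cdot v)^{2k}-(\mathbf e_z\cdot v)^{2k}.$$

Then $Q(DMv)-Q(v)=\delta u_+^{2k}+\delta u_-^{2k}-2\,\delta u^{2k}$, which is positive if $\delta u\ne0$. If $\delta u=0$ and $v\ne0$, then $\delta\varphi_-\ne0$ and hence $\delta u_-\neq0$. This proves (1).

Next, $|b_\pm|\le1/r$, so $1+|b_\pm|\le2/r$. Therefore (3) holds whenever both numbers $r^2|\sin\varphi_\pm|$ exceed $\eta$. Each pair $(u,\varphi_\pm)$ is uniformly distributed. Each of the two requirements thus fails on an area of at most

$$\int_0^1\min\Big(1,\frac{\eta}{1-u^2}\Big)du\le\eta(1+\ln\eta^{-1}).$$

Finally, fixed points lie on the great circle $u_-=u$. On it $u^2=(1-y^2)\cos^2(\beta/2)$, and a point is fixed precisely when $\beta_z\equiv\pi-2\varphi_--\tau u$ modulo $2\pi$. At a fixed point $w_\pm=y\sin\beta$, and the Cayley-Hamilton theorem gives $\delta u_++\delta u_-=(\operatorname{tr}DM)\,\delta u$. By (4), condition (3) then reads $|\operatorname{tr}DM|>2$, with

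$$\operatorname{tr}DM=\tau y\sin\beta+2\,\frac{\cos\beta-u^2}{1-u^2}=-2+\tau y\sin\beta+O(y^2). \tag{5}$$

By continuity, fixed points with $y=0$ have trace $-2$. They are neither hyperbolic nor in $\mathcal H$. ∎

The region $\mathcal H$ carries chaotic motion at the parameters $\tau=10$, $\beta=\beta_z=1$ used in [1]. Prescribe any sequence $\sigma_j=\pm1$ for the signs of $y$ along an orbit, and let

$$\vartheta(u,u')=\arcsin\frac{u'-u\cos\beta}{\sin\beta\sqrt{1-u^2}} .$$

By the formula for $u_\pm$, a sequence of heights defines such an orbit if

$$10\,u_j=\omega_j+\sigma_{j+1}\vartheta(u_j,u_{j+1})+\sigma_j\vartheta(u_j,u_{j-1}),$$

where $\omega_j=-1$ if $\sigma_j=\sigma_{j+1}$ and $\omega_j=\pi-1$ otherwise. For heights in $[-0.25,0.35]$ we have $|\sin\vartheta|<0.62$ and $|\vartheta|<0.67$. The right side then lies in $[-2.34,3.49]$, so the Schauder-Tychonoff theorem supplies a solution. Along it $r^2|\sin\varphi_\pm|>0.68$, while $\eta<0.48$. The admissible set $\{r^2|\sin\varphi_\pm|\ge1/2\}$ therefore traps a set of entropy at least $\ln2$.

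The same argument, with a small interval around $u=0$, works for all $\beta_z$ once $|\tau|$ is large. By (5), for every $\tau\neq0$ there is also an interval of $\beta_z$ with an elliptic fixed point. Theorem 2 thus covers tops in which elliptic and chaotic motion provably coexist.

We now show why the eigenvalues freeze. It will be useful to replace $t^\alpha$ by a more general profile $\Omega(t)$, continuous and piecewise smooth on $[0,\infty)$, with

$$\alpha\Omega\le t\Omega'\le2\Omega,\qquad t^\alpha\le\Omega(t)\le2t\ \ (t\ge1),\qquad|\hat\chi(k)|\le Ce^{-c\Omega(|k|)}. \tag{6}$$

In particular $\Omega(\delta t)\ge\delta^2\Omega(t)$ for $\delta\le1$. The constants in (7)–(10) will depend on $\Omega$ and $\chi$ only through those in (6).

Taking a signed power of $Q$ and rescaling, we may assume that $Q$ has degree one and $|Q(v)|\le|v|$. By compactness there is a $\gamma>0$ with $Q(Av)-Q(v)\ge2\gamma(|v|+|Av|)$ over $W$. We call a pair $(v,v')$ *forbidden* if

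$$Q(v')-Q(v)\le\gamma(|v|+|v'|).$$

For $\xi=(l,g)$, with $g=(e_1,e_2,e_3)\in SO(3)$, introduce the normalized coherent state and its label

$$\psi_\xi(\mathbf n)=c_l(\zeta\cdot\mathbf n)^l,\qquad\zeta=e_1+ie_2,\qquad v=le_3 .$$

This is a harmonic of degree $l$, concentrated on the great circle perpendicular to $e_3$. Its normalization obeys $c_l^{-2}=\int_0^1(1-u^2)^ldu\ge1/(l+1)$.

Give the set $X$ of all $\xi$ the measure $\sum_l(2l+1)\,dg$, with normalized Haar measure. By Schur's lemma, $(\mathcal B\rho)(\xi)=\langle\psi_\xi,\rho\rangle$ is an isometry into $L^2(X)$. It turns $\Pi_L$ into multiplication by the indicator $1_{l\le L}$. The lifted propagator $K=\mathcal B\mathcal P_\chi\mathcal B^*$ has the kernel $K(\xi',\xi)=\langle\psi_{\xi'},\mathcal P_\chi\psi_\xi\rangle$, which is bounded by $\|\mathcal P_\chi\|$. We write $\lambda=l+l'$.

**Lemma.** *For forbidden pairs,*

$$|K(\xi',\xi)|\le Ce^{-c_1\Omega(\lambda)}. \tag{7}$$

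We may assume $\lambda\ge1$. For $\mathbf p,k\in\mathbb R^3$ consider

$$I=\int_{S^2}(\zeta\cdot\mathbf n)^l(\bar\zeta'\cdot M\mathbf n)^{l'}e^{-\lambda(\mathbf n-\mathbf p)^2+ik\cdot\mathbf n}\det DM\,d\mathbf n .$$

We claim that for some $\delta>0$,

$$|I|\le Ce^{-c\lambda}\qquad\text{if }\operatorname{dist}(\mathbf p,W)\le\delta\text{ and }|k|\le\delta\lambda. \tag{8}$$

The integrand is holomorphic in a fixed neighborhood of $S^2$ in the complex sphere. By rotation invariance and analytic continuation, $I$ is unchanged when $\mathbf n$ is replaced by $e^{itB}\mathbf n$, with $B$ real antisymmetric and $t$ small. Apart from the bounded Jacobian, the integrand has modulus $F^\lambda$, where

$$F(\mathbf n)=|\zeta\cdot\mathbf n|^s\,|\bar\zeta'\cdot M\mathbf n|^{1-s}\,\big|e^{-(\mathbf n-\mathbf p)^2+i\kappa\cdot\mathbf n}\big|,\qquad s=l/\lambda,\quad\kappa=k/\lambda .$$

With the convention $0^0=1$, $F$ is jointly upper semicontinuous in $\mathbf n$ and the parameters $(s,g,g',\mathbf p,\kappa)$.

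Fix parameters with $s\in[0,1]$, $\mathbf p\in W$, $\kappa=0$, and with $(v_0,v_0')=(se_3,(1-s)e_3')$ forbidden. Such parameters form a compact set. On the real sphere $F\le e^{-(\mathbf n-\mathbf p)^2}$, so if $F(\mathbf p)<1$ then $\max F<1$.

If instead $F(\mathbf p)=1$, then $v_0\perp\mathbf p$ and $v_0'\perp M\mathbf p$. Near $\mathbf p$ we can write $F=|e^{i\Phi}|$ with $\Phi$ holomorphic. For a tangent vector $h$,

$$d\Phi(\mathbf p)h=\mathbf p\cdot(h\times v_0)-M\mathbf p\cdot(DMh\times v_0')=\mathbf p\cdot\big(h\times(v_0-A^{-1}v_0')\big).$$

This real form is nonzero because the pair is forbidden. Choose $B$ with $d\Phi(\mathbf p)B\mathbf p>0$. For real $\mathbf n$ near $\mathbf p$ and small $t>0$,

$$\ln F(e^{itB}\mathbf n)=\ln F(\mathbf n)-t\operatorname{Re}\,d\Phi(\mathbf n)B\mathbf n+O(t^2)<0.$$

Away from $\mathbf p$ the strict inequality persists by semicontinuity.

In both cases we have a contour on which $\max F<1$, and it serves for all nearby parameters. A finite covering of the compact parameter set gives (8).

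Now insert $1=(\lambda/\pi)^{3/2}\int e^{-\lambda(\mathbf n-\mathbf p)^2}d^3p$ into the integral for $K$. Since $\chi$ vanishes off $W$, the points $\mathbf p$ farther than $\delta$ from $W$ contribute $O(\lambda e^{-\delta^2\lambda/2})$. For the other $\mathbf p$, expand $\chi$ in plane waves. Use (8) for $|k|\le\delta\lambda$ and the trivial bound otherwise. The result is

$$|K|\le C\lambda^3\Big(e^{-c\lambda}+\int_{|k|>\delta\lambda}|\hat\chi|\,d^3k\Big),$$

and (7) follows from (6). ∎

Extend $\Omega$ as an odd function and define

$$G(\xi)=\epsilon\,\Omega(Q(v)),\qquad \tilde K(\xi',\xi)=e^{-G(\xi')}K(\xi',\xi)e^{G(\xi)},\qquad0<\epsilon\le c_1/3 .$$

For a forbidden pair the two exponentials cost at most $e^{2\epsilon\Omega(\lambda)}$, which (7) absorbs. For any other pair, the interval $[Q(v),Q(v')]\subset[-\lambda,\lambda]$ has length at least $\gamma\lambda$. On a part of length at least $\gamma\lambda/2$ we have $|t|\ge\gamma\lambda/4$, and there $\Omega'(t)\ge\alpha(\gamma/4)^2\Omega(\lambda)/\lambda$. Hence $G(\xi')-G(\xi)\ge c\,\Omega(\lambda)$. For all pairs we conclude that

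$$|\tilde K(\xi',\xi)|\le Ce^{-c\Omega(l+l')}. \tag{9}$$

The $(l',l)$ block of $\tilde K$ has rank at most $2l+1$. Its trace norm is therefore bounded by (9) times a polynomial in $\lambda$. Summing over blocks, and writing $\tilde K_L=1_{l\le L}\tilde K1_{l\le L}$, we get

$$\|\tilde K\|_1\le C,\qquad\|\tilde K-\tilde K_L\|_1\le Ce^{-c\Omega(L)}. \tag{10}$$

The maps $U=e^{-G}\mathcal B$ and $V=\mathcal B^*e^G$ act on each degree $l$ separately. We regard $U$ as defined on finite sums of harmonics, and $V$ as taking values in formal harmonic series. They satisfy

$$VU=1,\qquad\tilde K_L=U\mathcal P^{(L)}_\chi V. \tag{11}$$

Thus $d_L(z)=\det(1-z\tilde K_L)$. For trace class operators one has [14]

$$|\det(1+T)-\det(1+T')|\le\|T-T'\|_1\,e^{1+\|T\|_1+\|T'\|_1}.$$

So $d_L$ converges to the entire function $\det(1-z\tilde K)$, with error $Ce^{-c\Omega(L)}$ on bounded sets. With $\Omega=t^\alpha$ and Rouché's theorem this is Theorem 1(a), except that the limit remains to be identified with (2). We do that after discussing the eigenfunctions.

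We begin with those living on islands. The next result needs no admissibility, and $\chi\equiv1$ gives the original matrices of [1].

**Theorem 3.** *Let $M$ preserve area and have an elliptic orbit of minimal period $p$ with irrational rotation number. Let $|\chi|\le1$, with $\chi=1$ near the orbit. Fix $\omega$ with $\omega^p=1$, and numbers $0<\varepsilon<1$ and $k>0$. For all large $L$, at least $L^{1-\varepsilon}$ eigenvalues of $\mathcal P_\chi^{(L)}$ lie within $L^{-k}$ of $\omega$. Up to errors $L^{-k}$, the sum of their generalized eigenspaces contains that many orthonormal functions supported within $CL^{-\varepsilon/2}$ of the orbit.*

For any $m$, the Birkhoff normal form gives coordinates $q\in\mathbb R^2$ around a point of the orbit in which $M^{\pm p}$ changes $|q|^2$ by $O(|q|^m)$. Take a smooth $f\ne0$ supported in $(0,1)$ and put

$$f_j=f(L|q|^2-j),\qquad \rho_j=\sum_{n=0}^{p-1}\omega^{-n}\mathcal P^nf_j,\qquad1\le j\le\lceil L^{1-\varepsilon}\rceil .$$

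The $\rho_j$ have disjoint supports within $CL^{-\varepsilon/2}$ of the orbit, and $\|\rho_j\|^2\ge c/L$. Their derivatives of order $m$ are $O(L^{m(1-\varepsilon/2)})$, so $\|(1-\Pi_L)\rho_j\|=O(L^{-m\varepsilon/2})$. Moreover,

$$(\mathcal P_\chi-\omega)\rho_j=\omega(\mathcal P^pf_j-f_j)=O(L^{1-m\varepsilon/2}).$$

Choosing $m$ large, we find that every unit vector $\rho$ in their span satisfies

$$\|(1-\Pi_L)\rho\|+\|(\mathcal P^{(L)}_\chi-\omega)\Pi_L\rho\|\le L^{-2k-3}.$$

To pass from approximate to true eigenvalues we use a theorem of Davies and Simon [15]. For an $n\times n$ contraction $T$ and $|\omega|=1$,

$$\|(\omega-T)^{-1}\|\le\frac{4n/\pi}{\operatorname{dist}(\omega,\operatorname{spec}T)} .$$

Let $\mathcal E$ be the sum of the generalized eigenspaces in question. It is invariant, so the compression $T$ of $\mathcal P_\chi^{(L)}$ to $\mathcal E^\perp$ carries exactly the remaining eigenvalues. Projecting the approximate eigenvalue equation onto $\mathcal E^\perp$ gives $\operatorname{dist}(\rho,\mathcal E)\le CNL^kL^{-2k-3}\le L^{-k}$. The projection onto $\mathcal E$ is thus injective on the span of the $\rho_j$. ∎

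Theorem 3 shows that the constant in (3) is optimal. If the right side were multiplied by any factor below one, then by (5) the enlarged region would, for suitable $\beta_z$, contain an elliptic fixed point with irrational rotation number. For a window $0\le\chi\le1$ equal to one near that point, $d_L$ would have unboundedly many zeros near $z=1$. Since $d_L(0)=1$, Hurwitz's theorem would exclude convergence to an entire function.

We turn to the eigenfunctions of Theorem 1(b). Surround a nonzero eigenvalue $\mu$ of $\tilde K$ by a small circle. Let $E$ and $E_L$ be the associated Riesz projectors of $\tilde K$ and $\tilde K_L$. By (10), $E_L\to E$ in norm. Also $E_L=\tilde K_LE_LS_L$, where the operators $S_L=\frac1{2\pi i}\oint z^{-1}(z-\tilde K_L)^{-1}dz$ are uniformly bounded for large $L$.

If $Vf=0$, then (11) gives $\tilde K_Lf=0$ for all $L$, and so $\tilde Kf=0$. Hence $V$ is injective on the ranges of $E_L$ and of $E$. By (11) it maps the range of $E_L$ onto the corresponding generalized eigenspace of $\mathcal P_\chi^{(L)}$.

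We must show that the harmonic coefficients grow only polynomially. Put $\Gamma_L(t)=\|1_{Q\le t}\,e^GE_L\|$, which is uniformly bounded for $t\le1$. For $t>1$ use

$$e^GE_L=1_{l\le L}\,K\,1_{l\le L}\,e^GE_LS_L,$$

and split the input of $K$ at $Q(v)=t/(1+\gamma)$. A pair with $Q(v')\le t<(1+\gamma)Q(v)$ is forbidden. By (7), that part of $Ke^G$ has bounded Hilbert-Schmidt norm. Therefore

$$\Gamma_L(t)\le C\,\Gamma_L\big(t/(1+\gamma)\big)+C.$$

Iteration gives $\Gamma_L(t)\le Ct^{s_0}$ for $t\ge1$, with $C$ and $s_0$ independent of $L$.

Since $Q(v)\le l$, the degree $l$ component of $VE_L$ has norm at most $C(1+l)^{s_0}$. Each component converges as $L\to\infty$. By dominated convergence, $VE_L\to VE$ as operators into the Sobolev space $H^{-s_0-1}$.

We may now pass to the limit in $\mathcal P^{(L)}_\chi VE_L=VE_L\tilde K_L$ and obtain $\mathcal P_\chi VE=VE\tilde K$. So $\mathcal P_\chi$ acts on the range of $VE$ with the single eigenvalue $\mu\ne0$. Every element of that range is, for each $n$, the image of a distribution under $\mathcal P_\chi^n$. It is therefore supported in $\bigcap_{j=1}^nM^jW$, which proves (b).

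Next comes the cycle expansion. By (11), for $t>0$,

$$\operatorname{tr}\big(e^{-tl(l+1)}\tilde K_L^n\big)=\operatorname{tr}\big(e^{t\Delta}(\mathcal P_\chi^{(L)})^n\big).$$

Let $L\to\infty$. On the left we use (10). On the right $\mathcal P_\chi^{(L)}$ converges strongly and $e^{t\Delta}$ has finite trace. In terms of the heat kernel $p_t$,

$$\operatorname{tr}\big(e^{-tl(l+1)}\tilde K^n\big)=\int p_t(M^{-n}\mathbf n,\mathbf n)\prod_{j=1}^n\chi(M^{-j}\mathbf n)\,d\mathbf n .$$

At a point of period $n$ in $\Lambda$, condition (1) forbids the eigenvalue one for $DM^n/\det DM^n$. That matrix has the same eigenvalues as $DM^{-n}$. These periodic points are thus nondegenerate and finite in number. As $t\to0$, the Gaussian form of the heat kernel turns the integral into $t_n$, while the left side tends to $\operatorname{tr}\tilde K^n$. Hence $\det(1-z\tilde K)=d(z)$, which completes (a).

When $\chi=1$ on $\Lambda$, formula (2) does not depend on the window. We exploit this freedom with cutoffs of Ehrenpreis type [16]. In the situation of (d), choose a window $\chi$ equal to one within a distance $2\delta_0$ of $\Lambda$ and zero within $2\delta_0$ of $S^2\setminus W$, distances being taken in $\mathbb R^3$. Let $\varpi$ be a Gevrey probability density of order $1/\alpha$ supported in the ball of radius $\delta_0$.

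The characteristic function of $\varpi$ has modulus at most $e^{-cH(|k|)}$, where $H(t)=\min(t^2,t^\alpha)$. For small $k$ this follows from the positive variance, and for large $k$ from Gevrey regularity. In between, the modulus is strictly less than one.

Let $\chi_L$ be $\chi$ convolved $L$ times with $L^3\varpi(L\,\cdot)$. The convolutions spread supports by at most $\delta_0$. So $\chi_L$ is a window for $W$ and equals one on $\Lambda$. It satisfies (6), uniformly in $L$, with

$$\Omega(t)=t^\alpha+L\,H(t/L).$$

Since $\Omega(L)\ge L$, estimate (10) proves (d).

For horseshoes, admissibility is only a matter of coordinates.

**Corollary 1.** *Let $\Lambda$ be any totally disconnected, locally maximal hyperbolic set of saddle type. There is an analytic diffeomorphism $\Psi$ of the sphere such that Theorem 1(d) applies to $\Psi M\Psi^{-1}$ and $\Psi\Lambda$. The resonances of $\Lambda$ are thus obtained with exponentially small error.*

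The cocycle $A$ is conjugate to the cotangent action of $M$, so it is hyperbolic over $\Lambda$. The difference of the squared adapted norms is a continuous field of nondegenerate indefinite quadratic forms $q_{\mathbf n}$ which increases strictly under $A$.

Take $Q(v)=v_xv_y$. Cover $\Lambda$ by finitely many disjoint closed smooth disks of small diameter, and pick a point $\mathbf n_j\in\Lambda$ in each. Choose orientation preserving linear maps $B_j$ from the tangent plane at $\mathbf n_j$ to that at the north pole, with $Q(B_jv/\det B_j)=q_{\mathbf n_j}(v)$. They and their inverses can be taken uniformly bounded.

In charts, define $\Psi$ on the $j$th disk as $\varepsilon B_j$ followed by a translation, so that the images are disjoint and close to the pole. The disk theorem [17] extends $\Psi$ to a diffeomorphism of the sphere. By construction $\varepsilon^2Q(D\Psi\,v/\det D\Psi)$ is as close to $q_{\mathbf n}(v)$ as we wish, uniformly for unit vectors over $\Lambda$. Hence (1) holds on $\Psi\Lambda$. Being strict, it survives a $C^1$ approximation of $\Psi$ by an analytic diffeomorphism, and it extends to an isolating neighborhood. The sums (2) are invariant under conjugation. ∎

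It remains to connect the resonances with correlation decay. Let $\rho,\rho'$ be finite sums of harmonics. Taking powers in (11) and letting $L\to\infty$ gives

$$\langle\rho',\mathcal P_\chi^n\rho\rangle=\langle e^G\mathcal B\rho',\tilde K^ne^{-G}\mathcal B\rho\rangle=\sum_{|\mu|>a}p_\mu(n)\mu^n+O(a^n). \tag{12}$$

Here the $p_\mu$ are polynomials, and $a>0$ is any number which is not the modulus of a resonance. The resolvent of the compact operator $\tilde K$ supplies the continuation in (c), with residue $VEU$ at $\mu$.

This residue does not vanish. By (10) and (11), the closure of the range of $U$ contains the range of $\tilde K$, and hence that of $E$. So $EU$ maps onto the range of $E$, where $V$ is injective. This finishes the proof of Theorem 1. ∎

For area preserving $M$ and $0\le\chi\le1$, the correlator (12) differs from that of the unmasked map by at most $n\|\rho\|_\infty\|\rho'\|_\infty\int(1-\chi)\,d\mathbf n$. By Theorem 2, a wide window makes this difference small for $n\ll|\tau|/\ln|\tau|$. One can also avoid absorption altogether.

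**Corollary 2.** *Let $M$ preserve area, let $\chi$ be a window for an admissible set, and fix $L_0$. The operator*

$$\mathcal T=\mathcal P_\chi+\Pi_{L_0}(\mathcal P-\mathcal P_\chi)$$

*conserves total probability, and for $L\le L_0$ its truncations are exactly the matrices $\Pi_L\mathcal P\Pi_L$ of [1]. As $L\to\infty$, $\det(1-z\Pi_L\mathcal T\Pi_L)$ converges on bounded sets, with error $O(e^{-cL^\alpha})$, to an entire function. Its inverse zeros are exactly the poles of the continued resolvent of $\mathcal T$.*

The first two statements follow from $\Pi_{L_0}\mathcal T=\Pi_{L_0}\mathcal P$. The added term has the kernel $\langle(1-\bar\chi)\,\psi_{\xi'}\circ M,\psi_\xi\rangle$ for $l'\le L_0$, and zero otherwise. The first entry ranges over a bounded subset of a finite dimensional space of Gevrey functions of order $1/\alpha$. The kernel is therefore $O(e^{-cl^\alpha})$. After decreasing $\epsilon$, estimate (9) holds for $\mathcal T$, and the arguments based on (10)–(12) apply unchanged. ∎

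In conclusion, sharp truncation in spherical harmonics yields all resonances of the masked kicked top, together with their eigenfunctions, and agrees exactly with the cycle expansion and with correlation decay. Convergence also holds without absorption if the small exceptional region is kept at a fixed, arbitrarily high resolution. For the unmodified matrices we have established the eigenvalues at roots of unity. We have not shown that their non-unimodular eigenvalues converge, nor identified the numerical values listed in [1]. Those questions concern the further limit $L_0\to\infty$, in which the constants of Corollary 2 are not controlled.

---

[1] J. Weber, F. Haake, P. Šeba, Phys. Rev. Lett. **85**, 3620 (2000); nlin/0001013.

[2] J. Weber, F. Haake, P. A. Braun, C. Manderfeld, P. Šeba, J. Phys. A **34**, 7195 (2001); nlin/0105047.

[3] T. Notenson, I. García-Mata, A. J. Roncaglia, D. A. Wisniacki, arXiv:2303.08047.

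[4] F. Faure, N. Roy, Nonlinearity **19**, 1233 (2006); nlin/0601010.

[5] J. Slipantschuk, O. F. Bandtlow, W. Just, Nonlinearity **30**, 2667 (2017).

[6] F. Faure, N. Roy, J. Sjöstrand, arXiv:0802.1780, Theorem 5.

[7] M. Blank, G. Keller, C. Liverani, Nonlinearity **15**, 1905 (2002); H. Crimmins, G. Froyland, Nonlinearity **33**, 6244 (2020).

[8] H. H. Rugh, Nonlinearity **5**, 1237 (1992).

[9] V. Baladi, M. Tsujii, math/0606434.

[10] M. Jézéquel, arXiv:1712.06322, arXiv:2212.09881 and arXiv:2604.13702.

[11] F. Faure, M. Tsujii, arXiv:1706.09307.

[12] J. Lewowicz, J. Differential Equations **38**, 192 (1980).

[13] S. Aubry, G. Abramovici, Physica D **43**, 199 (1990); S. Aubry, R. S. MacKay, C. Baesens, Physica D **56**, 123 (1992).

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chapter 3.

[15] E. B. Davies, B. Simon, J. Approx. Theory **141**, 189 (2006); math/0603098.

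[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sections 1.4 and 8.4.

[17] R. S. Palais, Proc. Amer. Math. Soc. **11**, 274 (1960).
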